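\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hgf}{{}_2F_1}
\newcommand{\nin}{\noindent}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

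\begin{document}

\title{Reflection positivity on spheres via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neeb and \'Olafsson proved that Osterwalder--Schrader quantization of the
resolvents $(m^2-\Delta)^{-1}$ on the sphere $\bS^n$ produces exactly the
non-trivial irreducible spherical unitary representations of the Lorentz
group $\OO_{1,n}(\R)^\uparrow$, realized by explicit hypergeometric kernels
on the crown $\Xi$ of hyperbolic space. In this article we give a short and
self-contained proof. Its main step is an identity which exhibits the
kernel, on all of $\Xi$, as a Gram kernel for the energy form of the
half-sphere. This identity yields reflection positivity, positive
definiteness on the crown, and unitarity of the principal and the
complementary series at the same time. The classification of spherical
representations is obtained along the way and is not used as an input.
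\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

\nin
This article is concerned with the passage, by reflection positivity, from
the rotation group $G=\OO_{n+1}(\R)$, $n\ge1$, to its $c$-dual
$G^c\cong\OO_{1,n}(\R)^\uparrow$. Our aim is a simple proof of the main
results of Neeb and \'Olafsson in \cite{NO20}.

We first describe the construction. Let $\mu$ be the invariant probability
measure on $\bS^n$, let $\sigma(x_0,\bx)=(-x_0,\bx)$, and let
$\bS^n_+=\{x\in\bS^n : x_0>0\}$. For $m>0$ put $C_m=(m^2-\Delta)^{-1}$.
The completion of $C^\infty(\bS^n)$ for the scalar product
$\ip{f}{C_mf'}_{L^2}$ is the Sobolev space $\cE=\cH^{-1}(\bS^n)$. It carries
the unitary representation $U(g)f=f\circ g^{-1}$ of $G$ and the involution
$\theta=U(\sigma)$. Let $\cE_+$ be the closure of
$\cD=C_c^\infty(\bS^n_+)$ in $\cE$. The triple $(\cE,\cE_+,\theta)$ is
called \emph{reflection positive} if the form
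$\ip{f}{f'}_\theta=\ip{f}{\theta f'}_\cE$ is positive semidefinite on
$\cE_+$. The Hilbert space $\widehat\cE$ defined by this form is then the
\emph{Osterwalder--Schrader space}. If $\Phi_m$ is the integral kernel of
$C_m$ with respect to $\mu$, then the form has the kernel
\[ \Psi_m(x,y):=\Phi_m(x,\sigma y),\qquad x,y\in\bS^n_+. \]

Write $zw=\sum_j z_jw_j$ for $z,w\in\C^{n+1}$. This bilinear form is
Lorentzian on $V=\R e_0+i\R^n$, and we realize $G^c$ as the orthochronous
Lorentz group of $V$, acting complex linearly on $\C^{n+1}$. It commutes
with the conjugation $z^*=(\overline{z_0},-\overline{\bz})$. The
\emph{crown} is the complex manifold $\Xi=G^c.\bS^n_+$. For $m\ge0$ we put
\[ \rho=\frac{n-1}{2},\qquad \lambda=\sqrt{\rho^2-m^2},\qquad
F_m(t)=\hgf\Big(\rho+\lambda,\rho-\lambda;\frac n2;\frac{1-t}{2}\Big). \]
The function $F_m$ is holomorphic on $\Omega:=\C\setminus(-\infty,-1]$, and
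$F_0=1$. A unitary representation of $G^c$ is \emph{spherical} if it has a
non-zero vector fixed by $K=G\cap G^c\cong\OO_n(\R)$. The theorem to be
proved is the following
(\cite[Thms.~4.12, 4.19, 5.10, Cor.~5.11(i),(ii)]{NO20}).

\begin{thm}\label{thm:main}
\begin{itemize}
\item[\rm(a)] For $m>0$, the kernel $\Psi_m$ extends to a positive definite
$G^c$-invariant sesquiholomorphic kernel on $\Xi$, namely
\[ \Psi_m(z,w)=\gamma_{n,m}F_m(zw^*),\qquad
\gamma_{n,m}=\frac{\Gamma(\rho+\lambda)\Gamma(\rho-\lambda)}{\Gamma(n)}. \]
Hence $\pi_m(g)h=h\circ g^{-1}$ is a unitary representation of $G^c$ on the
corresponding Hilbert space $\cH_m$ of holomorphic functions on $\Xi$.
\item[\rm(b)] For $m>0$, the triple $(\cE,\cE_+,\theta)$ is reflection
positive, and there is a unitary operator $W\colon\widehat\cE\to\cH_m$
which, on $\cD$, intertwines the actions of $K$ and of
$\g_\C=(\g^c)_\C$ defined by $U$ and by $\pi_m$.
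\item[\rm(c)] Let $\pi_0$ be the trivial representation. Each $\pi_m$,
$m\ge0$, is irreducible and spherical, with spherical function
$\phi_m(x)=F_m(x_0)$ on $G^c.e_0$. Every irreducible spherical unitary
representation of $G^c$ is equivalent to exactly one $\pi_m$.
\end{itemize}
\end{thm}

We also reprove the description of all invariant kernels
(\cite[Thm.~4.8, Cor.~5.11(iii),(iv)]{NO20}). It is not needed for
Theorem~\ref{thm:main}. Put $\Phi^c_m(z,w)=F_m(zw^*)$ for $m\ge0$.

\begin{thm}\label{thm:kernels}
\begin{itemize}
\item[\rm(a)] The $G^c$-invariant sesquiholomorphic kernels on $\Xi$ are
precisely the kernels $\Psi(z,w)=\alpha(zw^*)$ with $\alpha$ holomorphic on
$\Omega$. Such a kernel is hermitian if and only if $\alpha$ is real on
$(-1,1]$.
\item[\rm(b)] If $\Psi$ is also positive definite, then
$\Psi=\int\Phi^c_m\,d\nu(m)$ for a unique finite positive measure $\nu$ on
$[0,\infty)$, and the integral converges absolutely for the sup-norm of
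each compact subset of $\Xi\times\Xi$. The $\Phi^c_m$ are the extreme
points of the set of these kernels with $\Psi(e_0,e_0)=1$.
\end{itemize}
\end{thm}

The argument runs as follows. Section~\ref{sec:2} contains two elementary
lemmas on $\Xi$ and on radial eigenfunctions. In Section~\ref{sec:3} we
compute $\Phi_m$ from the Poisson kernel of the ball, so that
$\gamma_{n,m}$ appears as a Beta integral. We then prove the central
identity
\begin{equation}\label{eq:intro}
\Psi_m(z,w)=2\,Q\big(\Psi_m(\cdot,z),\Psi_m(\cdot,w)\big),\qquad
Q(u,v):=\int_{\bS^n_+}\big(\overline{\nabla u}\cdot\nabla v
+m^2\,\overline u\,v\big)\,d\mu .
\end{equation}
For $z,w\in\bS^n_+$ this is Green's formula. Being an \emph{identity}
between sesquiholomorphic kernels, it persists on $\Xi$, where it makes
positivity evident for every $m>0$. Section~\ref{sec:4} draws the
consequences for representations. The condition $m^2\ge0$ in the
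classification comes from the fact that a positive definite function is
maximal at the identity. Theorem~\ref{thm:kernels} is proved in
Section~\ref{sec:5}, and Section~\ref{sec:6} relates the $\pi_m$ to the
usual series of representations.

\medskip
\nin{\bf Background:}
The proof in \cite{NO20}, partly announced in \cite{NO18}, has four main
inputs. Reflection positivity is taken from Dimock's decomposition of
$\cH^{-1}$ \cite{Di04}. Positivity on $\Xi$ is deduced from an extension
theorem for positive definite kernels \cite[Thm.~A.1]{NO14}. The constant
$\gamma_{n,m}$ is found from a fractional integral of $\hgf$, Gauss's
summation theorem and the duplication formula. Finally, the principal
series and, by means of an intertwining operator, the complementary series
are set up, and their irreducibility and completeness are quoted from
\cite{vD09}. None of these is used here. Besides Green's and Poisson's
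formulas, the proof of Theorem~\ref{thm:main} needs only basic facts on
spherical harmonics, on $\hgf$ and $\Gamma$, and on reproducing kernels and
unitary representations.

Several ingredients of our proof are known. Lemma~\ref{lem:crown} condenses
arguments from \cite[\S3.1]{NO20}. For real points, \eqref{eq:intro} is an
instance of the theorem of Bergman and Schiffer \cite{BS53} that the
difference of the Neumann and the Dirichlet Green function reproduces
solutions in the energy form. The link between these two boundary
conditions and reflection positivity is due to Glimm and Jaffe \cite{GJ79};
see \cite{JR08} for manifolds. Proposition~\ref{prop:sph} is the classical
argument of Gelfand and Harish-Chandra (cf.\ \cite[Ch.~IV]{Hel84}), written
out for our case. What we add is the use of \eqref{eq:intro} at complex
points and the resulting order of the argument, in which the spherical
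unitary dual is a conclusion.

\medskip
\nin{\bf Connections with physics:}
The function $F_m$ is the two-point function of the free field on de Sitter
space \cite{Al85}, whose holomorphy on $\Xi$ was studied by Bros and
Moschella \cite{BM96}. For $n=2$, the passage from the sphere to the
Lorentz group is also carried out in \cite{BJM16}. Writing the Green
function of $\bS^n$ as the potential of a charged ray in $\R^{n+1}$, as we
do in Proposition~\ref{prop:green}, is an idea found in Chu's paper
\cite{Ch13}. A Cauchy--Schwarz estimate like the one in
Section~\ref{sec:5} is used in \cite{LQS23}.

\subsection*{Notation}
Scalar products are antilinear in the first argument. A kernel $\Psi(z,w)$
is \emph{sesquiholomorphic} if it is holomorphic in $z$ and antiholomorphic
in $w$. We put $\Psi_w=\Psi(\cdot,w)$. If $\Psi$ is positive definite, its
Hilbert space $\cH_\Psi$ satisfies $h(w)=\ip{\Psi_w}{h}$, and
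$w\mapsto\Psi_w$ is continuous. Haar measure on $K$ has total mass $1$.
Further,
\begin{itemize}
\item $V_+=\{v\in V: v^2>0,\ v_0>0\}$ and $T=V_++iV$;
\item $\bS^n_\C=\{z\in\C^{n+1}:z^2=1\}$;
\item $\bH^n=V_+\cap\bS^n_\C=G^c.e_0\cong G^c/K$ is hyperbolic space, with
Laplacian $\Delta_\bH$;
\item $L=m^2-\Delta$ on $\bS^n$;
\item $a=\rho+\lambda$ and $b=\rho-\lambda$, so that $a+b=n-1$ and
$ab=m^2$.
\end{itemize}
For $m>0$, the numbers $a,b$ are positive or are non-real complex
conjugates, so $\gamma_{n,m}>0$. If also $n\ge2$, then $\Re a,\Re b>0$.
We use the following standard facts on $\hgf$ (\cite[Ch.~9]{Le72}). The
value $F_m(t)$ is continuous in $(m,t)\in[0,\infty)\times\Omega$, we have
$F_m(1)=1$, and the hypergeometric equation reads
\begin{equation}\label{eq:ode}
(1-t^2)F_m''-nt\,F_m'=m^2F_m .
\end{equation}

\section{The crown and radial eigenfunctions}\label{sec:2}

\nin
In this section we prepare the two uniqueness principles on which all later
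identifications rest.

\begin{lem}\label{lem:crown}
\begin{itemize}
\item[\rm(i)] $\Xi=T\cap\bS^n_\C$. This is a connected open subset of
$\bS^n_\C$ which contains $\bH^n$ and is stable under $z\mapsto z^*$.
\item[\rm(ii)] $zw\in\Omega$ for $z\in\Xi\cup\overline{\bS^n_+}$ and
$w\in\Xi$.
\item[\rm(iii)] A holomorphic function on $\Xi$ is determined by its
restriction to $\bS^n_+$, and also by its restriction to $\bH^n$. The same
holds for sesquiholomorphic kernels.
\end{itemize}
\end{lem}

\begin{proof}
The open convex cone $T$ contains $\bS^n_+$ and $\bH^n$ and is stable under
$G^c$ and $*$. Since $V_+=G^c.(0,\infty)e_0$, every $\zeta\in T$ is
$G^c$-conjugate to a point $(s+it,\by)$ with $s>0$, $t\in\R$ and
$\by\in\R^n$. Then $\Im\zeta^2=2st$. So if $\zeta^2$ is real, then $\zeta$
is conjugate to the real vector $(s,\by)$, and $\zeta^2>0$.

The case $\zeta^2=1$ gives $T\cap\bS^n_\C=G^c.\bS^n_+$. This set is
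connected because $G^c=G^c_0K$ and $K$ preserves $\bS^n_+$. For (ii), take
$\zeta=z+w\in\overline T+T\subseteq T$: if $zw$ is real, then
$2+2zw=\zeta^2>0$. For (iii), note that $z\mapsto\bz$ is a holomorphic
chart near $e_0$ in which $\bS^n_+$ becomes $\R^n$ and $\bH^n$ becomes
$i\R^n$. Kernels are treated one variable at a time.
\end{proof}

\begin{lem}\label{lem:radial}
Let $m\ge0$. Consider the equation $\Delta h=m^2h$ on $\bS^n_+$ or on
$\bS^n\setminus\{-e_0\}$, or the equation $\Delta_\bH h=-m^2h$ on $\bH^n$.
In each case the smooth $K$-invariant solutions are the functions
$h(x)=h(e_0)F_m(x_0)$.
\end{lem}

\begin{proof}
On functions of $t=x_0$, both $\Delta$ and $-\Delta_\bH$ act as
$(1-t^2)\partial_t^2-nt\,\partial_t$. So $F_m(x_0)$ is a solution by
\eqref{eq:ode}. Along a geodesic through $e_0$, two $K$-invariant solutions
give even smooth functions $u_1,u_2$ of the arc length $r$. For $r>0$ they
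solve $(Ju')'=\pm m^2Ju$, where $J=\sin^{n-1}r$ or $J=\sinh^{n-1}r$. Hence
$J(u_1u_2'-u_2u_1')$ is constant. It tends to $0$ as $r\to0$, so $u_1$ and
$u_2$ are linearly dependent.
\end{proof}

\section{Positivity of the reflected Green kernel}\label{sec:3}

\nin
In this section we fix $m>0$ and prove Theorem~\ref{thm:main}(a).

\subsection{The kernel of the resolvent}

\begin{prop}\label{prop:green}
The operator $C_m$ has the integrable kernel
$\Phi_m(x,y)=\gamma_{n,m}F_m(-xy)$, $x\ne y$.
\end{prop}

\begin{proof}
It suffices to find an integrable $G$-invariant kernel $\Phi_m$ for $C_m$
which is smooth off the diagonal and satisfies
$\Phi_m(e_0,-e_0)=\gamma_{n,m}$. Indeed, $LC_mf=f$ vanishes outside the
support of $f$, so that $L\Phi_m(\cdot,y)=0$ away from $y$. Then
Lemma~\ref{lem:radial} applies to $\Phi_m(\cdot,-e_0)$, and invariance
gives the formula.

Let $n\ge2$. For $0\le r<1$, the Newton kernel
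$N_r(x,y)=\frac1{2\rho}|rx-y|^{-2\rho}$ satisfies
\[ 2(r\partial_r+\rho)N_r(x,y)=\frac{1-r^2}{|rx-y|^{n+1}}, \]
and the right hand side is the Poisson kernel of the unit ball. If $Y$ is a
spherical harmonic of degree $k$, its Poisson integral at $rx$ is
$r^kY(x)$. Multiplying by $r^{\rho-1}$ and integrating from $0$, we get
\begin{equation}\label{eq:newton}
\int_{\bS^n}N_r(x,y)Y(y)\,d\mu(y)=\frac{r^k}{2k+2\rho}\,Y(x).
\end{equation}
Now put
\[ \Phi_m(x,y):=\int_0^1(r^{a-1}+r^{b-1})\,N_r(x,y)\,dr . \]
This kernel is symmetric, invariant, and smooth off the diagonal. The case
$Y=1$ of \eqref{eq:newton} bounds $\int|\Phi_m(x,y)|\,d\mu(y)$ uniformly in
$x$ and justifies the use of Fubini's theorem. Thus $\Phi_m$ defines a
bounded operator on $L^2(\bS^n)$, which multiplies $Y$ by
\[ \frac1{2k+a+b}\Big(\frac1{k+a}+\frac1{k+b}\Big)=\frac1{(k+a)(k+b)}
=\frac1{k(k+n-1)+m^2}. \]
This operator is therefore $C_m$. By Euler's Beta integral,
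\[ \Phi_m(e_0,-e_0)=\frac1{n-1}\int_0^1\frac{r^{a-1}+r^{b-1}}{(1+r)^{a+b}}\,dr
=\frac{\Gamma(a)\Gamma(b)}{(n-1)\Gamma(n-1)}=\gamma_{n,m}. \]

For $n=1$ we have $d\mu=ds/2\pi$ and
$\gamma_{1,m}=|\Gamma(im)|^2=\pi/(m\sinh\pi m)$. Here we take
$\gamma_{1,m}\cosh(m(\pi-s))$, where $s\in[0,2\pi]$ is the angle from $y$
to $x$. This function is continuous on the circle, it is annihilated by $L$
for $0<s<2\pi$, and its derivative jumps by $-2\pi$ at $s=0$. So it is the
kernel of $C_m$.
\end{proof}

\subsection{The energy identity}

For real $y$ we have $-\sigma y=y^*$. By Proposition~\ref{prop:green} and
Lemma~\ref{lem:crown}(ii),
\[ \Psi(z,w):=\Psi_m(z,w)=\gamma_{n,m}F_m(zw^*) \]
extends $\Phi_m(x,\sigma y)$ to a $G^c$-invariant sesquiholomorphic kernel
on $\Xi$. The same lemma shows that each $\Psi_w$, $w\in\Xi$, is smooth on
the \emph{closed} half-sphere. There $\Psi_w(x)$ and its $x$-derivatives
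are continuous in $(x,w)$ and antiholomorphic in $w$. Hence
$Q(\Psi_z,\Psi_w)$, with $Q$ as in \eqref{eq:intro}, is a sesquiholomorphic
kernel on $\Xi$.

\begin{thm}\label{thm:energy}
We have $\Psi(z,w)=2Q(\Psi_z,\Psi_w)$ for all $z,w\in\Xi$. In particular,
$\Psi$ is positive definite.
\end{thm}

\begin{proof}
Let $y\in\bS^n_+$ and $h=\Psi_y$, so that $Lh=0$ on $\bS^n_+$. For
$f\in\cD$, consider the smooth functions $u=C_mf$ and $v=u\circ\sigma$. On
$\overline{\bS^n_+}$ they satisfy
\[ Lu=f,\qquad Lv=0,\qquad v=\int f(x)\Psi_x\,d\mu(x). \]
On the equator, the normal derivative of $u+v$ vanishes, and so does the
function $u-v$. Green's formula therefore has no boundary term in either of
the following equations:
\[ Q(u+v,h)=\int_{\bS^n_+}\overline{L(u+v)}\,h\,d\mu
=\int_{\bS^n_+}\overline f\,h\,d\mu,\qquad
Q(u-v,h)=\int_{\bS^n_+}\overline{(u-v)}\,Lh\,d\mu=0 . \]
Subtracting them, we find
\[ \int\overline{f(x)}\,\Psi(x,y)\,d\mu(x)=2Q(v,h)
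=\int\overline{f(x)}\;2Q(\Psi_x,\Psi_y)\,d\mu(x). \]
Since $f$ is arbitrary, the identity holds on $\bS^n_+\times\bS^n_+$. By
Lemma~\ref{lem:crown}(iii) it holds on $\Xi\times\Xi$. Finally,
$\sum_{i,j}\overline{c_i}c_j\Psi(z_i,z_j)=2Q(p,p)\ge0$ for
$p=\sum_jc_j\Psi_{z_j}$.
\end{proof}

On $\cH_m:=\cH_\Psi$ we have $\pi_m(g)\Psi_w=\Psi_{gw}$, so that $\pi_m$ is
a continuous unitary representation. This proves
Theorem~\ref{thm:main}(a).

\section{The representations of the Lorentz group}\label{sec:4}

\nin
In this section we identify $\widehat\cE$ with $\cH_m$ and determine the
irreducible spherical representations.

\subsection{The Osterwalder--Schrader space}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}(b)}]
For $f\in\cD$ define
\[ Wf:=\int f(y)\Psi_{y^*}\,d\mu(y)\in\cH_m,\qquad\text{that is,}\qquad
(Wf)(z)=\gamma_{n,m}\int F_m(zy)f(y)\,d\mu(y). \]
On $\bS^n$ the map $*$ agrees with $-\sigma\in K$, so that
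\[ \ip{Wf}{Wf'}=\iint\overline{f(x)}\,\Psi(x,y)f'(y)\,d\mu(x)\,d\mu(y)
=\ip{f}{f'}_\theta . \]
As $\cD$ is dense in $\cE_+$, reflection positivity follows, and $W$
induces an isometry $\widehat\cE\to\cH_m$. A function orthogonal to $W\cD$
vanishes on $\bS^n_+$, hence on $\Xi$. So this isometry is onto.

For $g\in G$ we have $(WU(g)f)(z)=(Wf)(g^{-1}z)$ whenever $U(g)f\in\cD$ and
$z,g^{-1}z\in\Xi$. This covers $g\in K$. By differentiation it also gives
$W\dd U(X)f=\cL_XWf$ for $X\in\g$, where
$(\cL_Xh)(z)=\frac{d}{dt}\big|_{t=0}h(e^{-tX}z)$. On holomorphic functions
$\cL_X$ is complex linear in $X$, so the relation extends to $X\in\g_\C$.
For $X\in\g^c$ and $h=Wf$ we thus have $\cL_Xh\in\cH_m$, and
\[ \pi_m(e^{tX})h-h=\int_0^t\pi_m(e^{sX})\cL_Xh\,ds, \]
because both sides take the same values on $\Xi$. Hence $h$ is in the
domain of $\dd\pi_m(X)$, and $\dd\pi_m(X)Wf=W\dd U(X)f$.
\end{proof}

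\subsection{Irreducibility and completeness}

The points $ge_0$ and $g^{-1}e_0$ of $\bH^n$ have the same $0$-th
coordinate, so they lie in one $K$-orbit. Thus
\begin{equation}\label{eq:gelfand}
g^{-1}\in KgK\qquad\text{for } g\in G^c.
\end{equation}

\begin{prop}\label{prop:sph}
Let $(\pi,\cH)$ be a continuous unitary representation of $G^c$ with a
cyclic $K$-fixed unit vector $v$. Define $\phi$ on $\bH^n$ by
$\phi(ge_0)=\ip{v}{\pi(g)v}$. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\pi$ is irreducible.
\item[\rm(ii)] $\cH^K=\C v$.
\item[\rm(iii)] $\int_K\phi(gkx)\,dk=\phi(ge_0)\phi(x)$ for $g\in G^c$ and
$x\in\bH^n$.
\item[\rm(iv)] $\phi(x)=F_m(x_0)$ for some $m\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $P=\int_K\pi(k)\,dk$ be the projection onto $\cH^K$. By
\eqref{eq:gelfand}, the operators $A_g=P\pi(g)|_{\cH^K}$ are selfadjoint.
In particular $\phi$ is real, and $\phi\le1=\phi(e_0)$.

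(i) $\Rightarrow$ (ii): The products $A_gA_{g'}=\int_KA_{gkg'}\,dk$ are
selfadjoint as well, so the $A_g$ commute. Let $\cK\subseteq\cH^K$ be a
non-zero closed subspace invariant under all $A_g$. Then $\pi(G^c)\cK$ is
total in $\cH$, so $P\pi(G^c)\cK\subseteq\cK$ is total in $\cH^K$. Hence
the commuting operators $A_g$ act irreducibly, and $\dim\cH^K=1$ by Schur's
Lemma.

(ii) $\Rightarrow$ (i): An operator commuting with $\pi$ preserves
$\cH^K=\C v$. It is scalar because $v$ is cyclic.

(ii) $\Leftrightarrow$ (iii): For $x=g'e_0$, the relation in (iii) reads
\[ \ip{\pi(g^{-1})v}{P\pi(g')v}=\ip{\pi(g^{-1})v}{v}\ip{v}{\pi(g')v}. \]
As $v$ is cyclic, this says that $P$ is the projection onto $\C v$.

(iv) $\Rightarrow$ (iii): As a function of $x$, the left hand side of (iii)
is a $K$-invariant solution of $\Delta_\bH h=-m^2h$ with
$h(e_0)=\phi(ge_0)$. Now apply Lemma~\ref{lem:radial}.

(iii) $\Rightarrow$ (iv): Choose a $K$-invariant
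$\chi\in C_c^\infty(\bH^n)$ with $\int\chi\phi\,dx=1$. Integrating (iii)
against $\chi$ gives $\phi(ge_0)=\int\chi(g^{-1}x)\phi(x)\,dx$, so $\phi$
is smooth. Applying $\Delta_\bH$ to (iii) at $x=e_0$ gives
$\Delta_\bH\phi=c\phi$ with $c=(\Delta_\bH\phi)(e_0)$. Since $\phi$ is real
and maximal at $e_0$, we have $c=-m^2$ for some $m\ge0$. Now
Lemma~\ref{lem:radial} yields (iv).
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}(c)}]
For $m>0$, the unit vector $v=\gamma_{n,m}^{-1/2}\Psi_{e_0}\in\cH_m$ is
$K$-fixed. It is cyclic, because a function orthogonal to its orbit
vanishes on $\bH^n$. The associated function is $\phi_m(x)=F_m(x_0)$, so
$\pi_m$ is irreducible by Proposition~\ref{prop:sph}. The trivial
representation gives $\phi_0=1$.

Conversely, by the same proposition, an irreducible spherical
representation has a $K$-fixed unit vector, unique up to a phase, and its
function is $\phi_m$ for some $m\ge0$. A cyclic unitary representation is
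determined by the matrix coefficient of its cyclic vector, so the
representation is equivalent to $\pi_m$. The number $m$ is unique because
$(\Delta_\bH\phi_m)(e_0)=-m^2$.
\end{proof}

\section{Invariant kernels on $\Xi$}\label{sec:5}

\nin
In this section we prove Theorem~\ref{thm:kernels}.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:kernels}(a)}]
By Lemma~\ref{lem:crown}(ii), each holomorphic $\alpha$ on $\Omega$ defines
an invariant sesquiholomorphic kernel. Conversely, let such a kernel $\Psi$
be given. Put $c(\zeta)=(\cos\zeta,\sin\zeta,0,\dots,0)$. For
$|\Re\zeta|<\pi/2$, this point is the image of $c(\Re\zeta)\in\bS^n_+$
under a boost, so it lies in $\Xi$. Hence
\[ f(\zeta):=\Psi\big(c(\zeta/2),c(-\zeta/2)^*\big) \]
is holomorphic on the strip $|\Re\zeta|<\pi$. It is even, because $K$
contains the reflection $z_1\mapsto-z_1$. The cosine maps the strip onto
$\Omega$ with fibers $\{\pm\zeta\}$, so $f=\alpha\circ\cos$ with $\alpha$
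holomorphic on $\Omega$. Every pair of points in $\bH^n$ is conjugate to a
pair $(c(it/2),c(-it/2))$ with $t\in\R$, whose product is $\cos(it)$.
Therefore $\Psi(z,w)=\alpha(zw^*)$ on $\bH^n\times\bH^n$, and hence on
$\Xi\times\Xi$.

The kernel determines $\alpha$, and $\overline{\Psi(w,z)}$ corresponds to
the function $\overline{\alpha(\bar t)}$. This gives the last assertion.
\end{proof}

For part (b) we use the Bochner--Godement Theorem (\cite[Ch.~6]{vD09}). It
states that, for a Gelfand pair, every continuous biinvariant positive
definite function is the integral of a unique finite positive Radon measure
on the space of positive definite spherical functions, endowed with the
topology of compact convergence. By \eqref{eq:gelfand}, $(G^c,K)$ is a
Gelfand pair. By Theorem~\ref{thm:main}(c), $m\mapsto\phi_m$ is a
continuous bijection of $[0,\infty)$ onto this space. It is a Borel
isomorphism because $[0,\infty)$ is $\sigma$-compact.

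\begin{proof}[Proof of Theorem~{\rm\ref{thm:kernels}(b)}]
The theorem just quoted gives a unique $\nu$ such that
$\Psi=\int\Phi^c_m\,d\nu(m)$ on $\bH^n\times\bH^n$. For $R>0$, the kernel
$\Psi^R=\int_{[0,R]}\Phi^c_m\,d\nu(m)$ is sesquiholomorphic on $\Xi$. Both
$\Psi^R$ and $\Psi-\Psi^R$ are positive definite on $\bH^n$, and the
$\Psi_x$, $x\in\bH^n$, are total in $\cH_\Psi$. So there is an operator
$0\le B\le1$ on $\cH_\Psi$ with $\Psi^R(z,w)=\ip{\Psi_z}{B\Psi_w}$ for
$z,w\in\bH^n$. By Lemma~\ref{lem:crown}(iii) this holds for all
$z,w\in\Xi$. Thus $\Psi^R(z,z)\le\Psi(z,z)$, and $R\to\infty$ shows that
$\Phi^c_m(z,z)$ is $\nu$-integrable.

For $z=gx$ with $g\in G^c$ and $x\in\bS^n_+$, we have
$zz^*=2x_0^2-1\in(-1,1]$. On this interval $F_m$ is non-increasing, since
its hypergeometric series has non-negative coefficients. Let
$A\subseteq\Xi$ be compact and let $p\in A$ minimize $zz^*$. Then the
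Cauchy--Schwarz inequality gives $|\Phi^c_m|\le\Phi^c_m(p,p)$ on
$A\times A$. So the integral converges as claimed. It is
sesquiholomorphic, and hence equal to $\Psi$.

If $\nu$ is a point mass, its uniqueness shows that $\Psi$ is extremal.
Otherwise, restricting $\nu$ to two complementary sets of positive measure
splits $\Psi$ into two non-proportional summands.
\end{proof}

\section{Perspectives}\label{sec:6}

\subsection{Plane waves}
For $u\in\bS^{n-1}$, the vector $\xi_u=(1,iu)\in V$ is lightlike, and
$\Re(z\xi_u)>0$ for $z\in T$. The function $(p\,\xi_u)^{-a}$ is harmonic
and homogeneous of degree $-a$ on the half space $p_0>0$ of $\R^{n+1}$. Its
restriction to $\bS^n_+$ therefore solves $\Delta h=a(n-1-a)h=m^2h$.
Averaging over $u$ and using Lemmas~\ref{lem:radial} and
\ref{lem:crown}(iii), we obtain
\[ F_m(z_0)=\int_{\bS^{n-1}}(z\xi_u)^{-\rho-\lambda}\,du
\qquad\text{for } z\in\Xi, \]
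where $du$ is the invariant probability measure. On $\bH^n$ this is
Harish-Chandra's integral for the spherical function with parameter
$\lambda$. In the usual terminology, $\pi_m$ thus belongs to the principal
series for $m\ge\rho$ and to the complementary series for $0<m<\rho$. The
proofs above never had to distinguish these two cases.

\subsection{Boundary values}
By Theorem~\ref{thm:energy}, $\|h\|^2=2Q(h,h)$ on the dense subspace of
$\cH_m$ spanned by the $\Psi_w$. On this subspace the energy over the
half-sphere is therefore Lorentz invariant, although $G^c$ does not
preserve $\bS^n_+$. By Green's formula, the energy of a solution depends
only on its Cauchy data on the equator, which lies in de Sitter space
$\bS^n_\C\cap iV$. We have not treated the boundary values on de Sitter
space, the Poisson transform, or the other complements to the main results
in \cite[\S\S3.2, 5.2, 5.3, 6]{NO20}. For later work on boundary values we
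refer to \cite{FNO24}.

\end{document}
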